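\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\def\A{\mathbb{A}}
\def\W{\mathbb{W}}
\def\U{\mathcal{U}}

\begin{document}
\title{Quantum guesswork, large deviations and von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many attempts does it take to find a secret about which one holds quantum information? When candidates are checked one classical word at a time, no single-letter counterpart of Arikan's formula is known. We solve the problem in the off-line setting, where the check can be run in superposition.

For an arbitrary source we determine the number of checks needed to reach any success probability up to a factor $\pi/2$, and its moments up to logarithmic factors. For i.i.d.\ letters we find single-letter exponents for all moments and both tails. Three quantum conditional R\'enyi entropies appear: the sandwiched, the reverse sandwiched and that of Petz. One efficient guesser, which does not know the source, obeys a Large Deviation Principle (LDP) and is optimal for the lower tail and for all moments of order at most two. The threshold two is sharp. The logarithm of the guesswork grows at half the conditional von Neumann entropy, so information that no measurement can extract is still of use to the attacker.
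\end{abstract}

\section{Introduction}

The guesswork $G$ of a random word is the number of attempts made to identify it. Massey \cite{Massey} observed that Shannon entropy does not determine $E(G)$. For words of $k$ i.i.d.\ letters, with or without classical side information, Arikan \cite{Arikan} showed that $E(G^\alpha)$ grows at $\alpha$ times the R\'enyi entropy of order $1/(1+\alpha)$. Christiansen and Duffy \cite{CD} read this limit as a scaled Cumulant Generating Function (sCGF). Under a smoothness assumption they obtained an LDP for $k^{-1}\log G$, and found that Shannon entropy governs $E(\log G)$. Conditional versions are in \cite{Li,GMT}.

Quantum mechanics has entered this theory in two separate ways. First, the guesser may hold a quantum system $B$ correlated with the word \cite{Chen,Hanson}. Hanson, Katariya, Datta and Wilde \cite{Hanson} showed that a guesser who submits classical words may as well measure $B$ at the outset. The growth rate of $E(G)$ is then a regularized optimization over measurements, for which they gave single-letter upper and lower bounds. Second, the guesser may check candidates in superposition \cite{Grover}, as an attacker can who knows a hash of the word. With a classical prior the optimal strategies are known \cite{Montanaro,HZS}, and Glaser, May and Nowakowski \cite{GMN} identified the exponent of $E(G)$ as half the R\'enyi entropy of order $2/3$; see also \cite{Kotukh}.

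An attacker who keeps quantum information about a key, and later sees the key used, has both abilities. To our knowledge the guesswork of that attacker has not been determined. It cannot be found by composing the two theories. The attacker has only one copy of $B$, so cannot reflect about its state as in Grover's algorithm. Measuring first can be very wasteful: Section \ref{sec:ex} gives a source for which two checks always suffice, while every strategy that begins by measuring $B$ needs exponentially many on average.

Here we determine this guesswork. Theorems \ref{thm:oneshot} and \ref{thm:arikan} describe its optimal distribution function and its optimal moments for every source. For i.i.d.\ letters the answers involve the conditional $\alpha$-$z$ R\'enyi entropies $H_{\beta,z}$ of one letter, defined in \eqref{eq:H}. Throughout,
\begin{align}\label{eq:beta}
s=\frac\alpha2,\qquad \beta=\frac1{1+s}=\frac2{2+\alpha}.
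\end{align}
Theorem \ref{thm:moments} states that for every $\alpha>0$
\begin{align*}
\lim_{k\to\infty}\frac1k\log\inf E(G_k^\alpha)=\frac\alpha2H_{\beta,z},\qquad z=\max(\beta,1-\beta),
\end{align*}
where the infimum is over all guessers, and gives the corresponding result for negative moments. The entropy is the sandwiched one for $\alpha\le2$ and the reverse sandwiched one for $\alpha\ge2$.

Theorem \ref{thm:ldp} is an LDP for a single guesser that does not depend on the source and uses polynomially many gates per check. By Corollary \ref{cor:opt} this guesser has the best lower tail, the best moments up to order two, and the best moments of every order among guessers that do not know the basis of $B$. Theorem \ref{thm:tail} gives the best upper tail, which is governed by the Petz entropy:
\begin{align*}
\lim_{k\to\infty}-\frac1k\log\inf P(G_k>e^{kx})=\sup_{\alpha>0}\Big\{\alpha x-\frac\alpha2H_{\beta,1}\Big\}.
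\end{align*}
A consequence of the difference between these entropies is that, unlike in Massey's problem, there need be no guesser that is optimal at all thresholds, even on the exponential scale. Finally, Corollary \ref{cor:vn} shows that the least growth rate of $E(\log G_k)$ is half the conditional von Neumann entropy. We do not resolve the problem of \cite{Hanson}, in which superposition checks are forbidden.

Several tools are borrowed. These are the hybrid argument \cite{BBBV}, amplitude amplification \cite{BBHT,BHMT} in the form that does not need to know the input state \cite{MW,Berry}, restart schedules in the style of \cite{LSZ}, and universal permutation-invariant states with pinching \cite{Hayashi,CKR,HT}. Theorem \ref{thm:tail} combines Theorem \ref{thm:oneshot} with a hypothesis testing exponent of Hayashi and Tomamichel \cite{HT}.

\section{Guessing a Single Word}

Let $W$ take values in a set $\W$ of size $M$, and let $B$ be finite dimensional. Write $\rho_w$ for $P(W=w)$ times the state of $B$ given $W=w$. An oracle acts on a query register, with basis $\W\cup\{\bot\}$, and on an answer qubit by
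\begin{align*}
|u,b\rangle\mapsto|u,b\oplus 1_{\{u=W\}}\rangle.
\end{align*}
A \emph{guesser} receives one copy of $B$ and alternates calls to the oracle with arbitrary, possibly adaptive, quantum operations on $B$ and a private memory. A call is a \emph{plain guess} if the guesser announces a word $u$, submits $|u,0\rangle$ and reads the answer. The \emph{guesswork} $G\in\{1,2,\ldots,\infty\}$ is the number of calls up to and including the first correct plain guess. Permitting only plain guesses gives the model of \cite{Hanson}.

For each $w$ a guesser defines a POVM $\{E_{w,t}\}_t$ on $B$ with $P(W=w,G=t)=\Tr\rho_wE_{w,t}$. Logarithms are natural, and $\|X\|_\alpha=E(X^\alpha)^{1/\alpha}$ for every $\alpha\ne0$. All of our converse bounds come from an operator form of the hybrid argument.

\begin{lemma}[What $t$ calls can achieve]\label{lem:hybrid}
For every guesser and every $t\ge1$,
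\begin{align*}
\sum_w\sum_{j\le t}E_{w,j}\le\min\{(2t-1)^2,M\}\,I.
\end{align*}
\end{lemma}
\begin{IEEEproof}
The bound $M$ is clear. For the other, stop just before call $t$. Output a plain guess that has been confirmed if there is one, and otherwise the plain guess about to be made, if any. The output is $W$ whenever $G\le t$.

Defer all measurements. When $W=w$, this procedure is an isometry $J_w$ containing $t-1$ calls, followed by a projective measurement $\{F_u\}$. The oracle equals $I-2\Pi^-_w$, where the projections $\Pi_w^-=|w\rangle\langle w|\otimes|-\rangle\langle-|$ are mutually orthogonal. Let $J$ be $J_w$ with the calls omitted, and let $J^{(j)}$ be the part of $J$ that precedes call $j$. Replacing the calls one at a time shows that, for a unit vector $f$,
\begin{align*}
\|F_wJ_wf\|\le\|F_wJf\|+2\sum_{j<t}\|\Pi_w^-J^{(j)}f\|.
\end{align*}
As a function of $w$, each norm on the right has $\ell^2$ norm at most one. Hence $\sum_w\|F_wJ_wf\|^2\le(2t-1)^2$.
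\end{IEEEproof}

A \emph{sub-measurement} is a family $N=\{N_w\}$ with $N_w\ge0$ and $\sum_wN_w\le I$. Let $\lambda_N$ be the random variable obtained by measuring the observable $N_W$ on $B$. Thus
\begin{align*}
E(\lambda_N^{-s})=\sum_w\Tr\rho_wN_w^{-s}.
\end{align*}
The guesser cannot measure $\lambda_N$, because the observable depends on $W$. Nevertheless $\lambda_N$ controls the running time of amplitude amplification.

Put $\Pi_w=|w\rangle\langle w|$ on the query register. Let $V$ be any isometry on $B$ with $V^\dagger\Pi_wV=N_w$ for all $w$, for example $V=\sum_u|u\rangle\otimes N_u^{1/2}$ with $N_\bot=I-\sum_wN_w$. An \emph{iteration} is the unitary $(2VV^\dagger-I)(I-2\Pi_W)$, and a \emph{test} is the measurement $\{\Pi_W,I-\Pi_W\}$. Each costs one call. After a successful test the query register contains $W$.

\begin{lemma}[Amplification with one copy]\label{lem:amp}
Apply $V$ and then a fixed sequence of iterations and tests, stopping at the first success. The results have the following law. Draw $\lambda_N=\sin^2\phi$, with $\phi\in[0,\pi/2]$. The first test, if preceded by $n$ iterations, succeeds with probability $\sin^2((2n+1)\phi)$. A later test, if reached and preceded by $n$ iterations since the last test, succeeds with probability $\sin^2(2n\phi)$.
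\end{lemma}
\begin{IEEEproof}
Fix $w$ and an orthonormal eigenbasis $\{f_i\}$ of $N_w$, with eigenvalues $\sin^2\phi_i$. Write $Vf_i=\sin\phi_i\,g_i+\cos\phi_i\,b_i$, where $g_i$ and $b_i$ are unit vectors in the range and kernel of $\Pi_w$, omitted if their coefficient vanishes. Because $V^\dagger\Pi_wV$ is diagonal, the spaces spanned by $g_i,b_i$ are mutually orthogonal. Because $V^\dagger g_i=\sin\phi_i\,f_i$, each is invariant under $VV^\dagger$ as well as $\Pi_w$.

An iteration rotates the $i$th space by $2\phi_i$, and a failed test leaves a multiple of $b_i$. The effect on $B$ of every sequence of results is therefore diagonal in $\{f_i\}$, with the stated entries.
\end{IEEEproof}

Below, conditioning on $\lambda_N$ refers to this representation. The two lemmas already identify the optimal distribution function. For $L>0$ define the semidefinite program
\begin{align*}
S(L)=\max\Big\{\sum_w\Tr\rho_wT_w:\ 0\le T_w\le I,\ \sum_wT_w\le LI\Big\}.
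\end{align*}
For classical side information and integer $L$, this is the probability that $W$ is among the $L$ words of greatest posterior probability.

\begin{theorem}[The optimal distribution function]\label{thm:oneshot}
For every source and every integer $t\ge1$,
\begin{align*}
S\Big(\frac1{\sin^2(\pi/(4t-2))}\Big)\le\sup P(G\le t)\le S\big((2t-1)^2\big).
\end{align*}
\end{theorem}
\begin{IEEEproof}
The upper bound follows from Lemma \ref{lem:hybrid} with $T_w=\sum_{j\le t}E_{w,j}$.

For the lower bound put $n=2t-1$ and $\theta=\pi/(2n)$. Given $\{T_w\}$ feasible for $L=1/\sin^2\theta$, let $N_w=T_w\sin^2\theta$. Apply $V$ and $t-1$ iterations, measure the query register and guess the result. An eigenvalue $\sin^2\phi$ of $N_w$ has $\phi\le\theta$ and gives success probability $\sin^2(n\phi)$. The function
\begin{align*}
\frac{\sin n\phi}{\sin\phi}=\sum_{j=0}^{n-1}\cos((n-1-2j)\phi)
\end{align*}
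is non-increasing on $(0,\theta]$. Hence $\sin^2(n\phi)\ge\sin^2\phi/\sin^2\theta$, which is the corresponding eigenvalue of $T_w$.
\end{IEEEproof}

The argument of $S$ on the left is at least $(2/\pi)^2(2t-1)^2$. So, up to rounding, the least $2t-1$ that achieves a given success probability is determined within a factor $\pi/2$.

Moments call for a guesser that has no deadline. It cannot afford a wrong plain guess, which would damage $B$, but by Lemma \ref{lem:amp} it can afford a failed test.

\begin{lemma}[A restart schedule]\label{lem:restart}
Let $t_i=4(i+1)2^i$. For every sub-measurement $N$ there is a guesser such that, with $\lambda=\lambda_N>0$, for all $t\ge1$ and $i\ge0$,
\begin{align}
P(G\le t\mid\lambda)&\le4t^2\lambda,\label{eq:a}\\
P(G\le t_i\mid\lambda)&\ge\tfrac12\min(1,4^i\lambda),\label{eq:b}\\
P(G>t_i\mid\lambda)&\le2\exp(-2^{i-1}\sqrt\lambda).\label{eq:c}
\end{align}
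Moreover, for every $\alpha\neq0$ there is a constant $C_\alpha$ with
\begin{align}\label{eq:d}
E(G^\alpha\mid\lambda)^{1/\alpha}\le C_\alpha(1+\log(1/\lambda))\,\lambda^{-1/2}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Use Lemma \ref{lem:amp} with $N/2$. Then $\sin^2\phi=\lambda/2$, so $\phi\le\pi/4$ and $\lambda/2\le\phi^2\le\lambda$. A trial of length $n$ consists of $n$ iterations and a test. After an initial test, run epochs $i=0,1,\ldots$. Epoch $i$ consists, for each $r=0,\ldots,i$, of $2^{i-r}$ trials of length $2^r$. At the first success, read the query register and guess its content. Success by the end of epoch $i$ implies
\begin{align*}
G\le2+\sum_{j\le i}2(j+1)2^j\le t_i.
\end{align*}

The trials completed within $t-1$ calls have total length at most $t-1$. A union bound gives $P(G\le t\mid\lambda)\le\phi^2+4(t-1)^2\phi^2$, and so \eqref{eq:a}.

Choose an integer $r\ge0$ with $\pi/4\le2^{r+1}\phi\le\pi/2$. Then $2^{-r}\ge0.9\sqrt\lambda$, and a trial of length $2^r$ succeeds with probability at least $1/2$. If $i\ge r$, epoch $i$ contains $2^{i-r}$ such trials, which proves \eqref{eq:b} and \eqref{eq:c}. If $i<r$, the right side of \eqref{eq:c} exceeds one, and the trial of length $2^i$ succeeds with probability at least $(2/\pi)^24^{i+1}\phi^2\ge4^i\lambda/2$.

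Finally, let $i_0\geq 0$ be least with $4^{i_0}\lambda\ge1$. Then $t_{i_0+j}\le C(j+1)2^j(1+\log(1/\lambda))\lambda^{-1/2}$ for an absolute constant $C$. So \eqref{eq:d} follows from \eqref{eq:b} at $i_0$ when $\alpha<0$, and from summing \eqref{eq:c} over $i\ge i_0$ when $\alpha>0$.
\end{IEEEproof}

For $s>-1$ with $s\ne0$, put
\begin{align*}
\Gamma_s=\inf_N\|1/\lambda_N\|_s=\inf_N\Big(\sum_w\Tr\rho_wN_w^{-s}\Big)^{1/s}.
\end{align*}
If $B$ is classical, $\log\Gamma_s$ is Arimoto's conditional R\'enyi entropy of order $1/(1+s)$. Expressions of this kind also occur in the variational formulas for measured R\'enyi divergences \cite{BFT}.

\begin{theorem}[An Arikan inequality]\label{thm:arikan}
Let $\kappa=12+4\log M$. For every $\alpha>-2$ with $\alpha\ne0$ there is a constant $C'_\alpha$ such that, for every source,
\begin{align*}
\kappa^{-1/2}\,\Gamma_{\alpha/2}^{1/2}\le\inf\|G\|_\alpha\le C'_\alpha\,\kappa\,\Gamma_{\alpha/2}^{1/2}.
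\end{align*}
\end{theorem}
\begin{IEEEproof}
For the upper bound, apply \eqref{eq:d} to the sub-measurement $(N_w+I/M)/2$. Its eigenvalue variable is at least $\max\{\lambda_N/2,1/(2M)\}$.

For the lower bound, replace $G$ by $\min(G,M)$. This does not increase $\|G\|_\alpha$, and the resulting POVMs $\{E_{w,t}\}_{t\le M}$ still obey the bound of Lemma \ref{lem:hybrid}. Set $K_w=\sum_tt^{-2}E_{w,t}$. Summation by parts, with the sum then split at $\lfloor\sqrt M\rfloor$, gives
\begin{align}\label{eq:K}
\sum_wK_w\le\sum_{t\ge1}2t^{-3}\min(4t^2,M)\,I\le\kappa I.
\end{align}
We use Jensen's operator inequality, $f(\sum_tx_tE_t)\le\sum_tf(x_t)E_t$ for a POVM $\{E_t\}$ and an operator convex $f$ \cite{Bhatia}.

If $0<s\le1$, then $x^{-s}$ is operator convex and $K_w^{-s}\le\sum_tt^\alpha E_{w,t}$. If $-1<s<0$, it is operator concave and the inequality is reversed. In both cases $N_w=K_w/\kappa$ satisfies $\|1/\lambda_N\|_s\le\kappa\|G\|_\alpha^2$.

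If $s>1$, then $x^{-1/s}$ is operator convex, so $K_w'=(\sum_tt^\alpha E_{w,t})^{-1/s}\le K_w$. Now $N_w=K_w'/\kappa$ is a sub-measurement with $\|1/\lambda_N\|_s=\kappa\|G\|_\alpha^2$.
\end{IEEEproof}

\section{Moments and R\'enyi Entropy}

From here on the letters are i.i.d. A \emph{letter source} is a family $\{\rho_a\}_{a\in\A}$ of positive semidefinite operators on $\mathbb C^d$ of total trace one, where $\A=\{1,\ldots,m\}$. A word $w\in\A^k$ has $\rho_w=\rho_{w_1}\otimes\cdots\otimes\rho_{w_k}$, and $G_k$ denotes its guesswork. For $\beta\neq1$ define, following \cite{AD},
\begin{align}\label{eq:H}
Q_{\beta,z}(\tau)=\sum_a\Tr\Big(\rho_a^{\frac\beta{2z}}\tau^{\frac{1-\beta}z}\rho_a^{\frac\beta{2z}}\Big)^z,\qquad
H_{\beta,z}=\sup_\tau\frac{\log Q_{\beta,z}(\tau)}{1-\beta},
\end{align}
where $\tau$ ranges over positive definite states. The choices $z=\beta$, $z=1-\beta$ and $z=1$ give the sandwiched, reverse sandwiched and Petz entropies. They coincide when the $\rho_a$ commute. Let
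\begin{align*}
H=-\sum_a\Tr\rho_a\log\rho_a+\Tr\bar\rho\log\bar\rho,\qquad \bar\rho=\sum_a\rho_a,
\end{align*}
be the conditional von Neumann entropy. We use the following published facts.

\begin{itemize}
\item[(F1)] For $z=\max(\beta,1-\beta)$, the quantity $(1-\beta)^{-1}\log Q_{\beta,z}(\tau)$ does not decrease when $\rho_a$ and $\tau$ are replaced, for each $a$, by their outcome distributions under a measurement that may depend on $a$. This is data processing for the sandwiched divergence of order at least $1/2$ \cite{FL}. For $\beta<1/2$ it is applied with order $1-\beta$ and the arguments exchanged.
\item[(F2)] For $\beta\ge1/2$, $H_{\beta,\beta}$ is additive over independent letters. It tends to $H$ as $\beta\to1$, and to the conditional min-entropy $H_\infty$ as $\beta\to\infty$ \cite{HT,Tom}.
\item[(F3)] Let $d\sigma$ be the unitarily invariant Hilbert--Schmidt probability measure on the states of $\mathbb C^D$. Every permutation-invariant $\eta\ge0$ on $(\mathbb C^D)^{\otimes\ell}$ satisfies $\eta\le(\ell+1)^{D^2}(\Tr\eta)\int\sigma^{\otimes\ell}d\sigma$ \cite{CKR}, \cite[Lemma 1]{HT}.
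\end{itemize}

One measurement serves for all letter sources. It is the posterior distribution of the word when the source is itself drawn at random. For a state $\sigma$ on $\mathbb C^m\otimes\mathbb C^d$ let $\sigma_a=\langle a|\sigma|a\rangle$, and for $w\in\A^\ell$ put
\begin{align}\label{eq:N}
\Omega_w=\int\sigma_{w_1}\otimes\cdots\otimes\sigma_{w_\ell}\,d\sigma,\qquad
\Omega=\sum_w\Omega_w,\qquad N^{(\ell)}_w=\Omega_w\Omega^{-1}.
\end{align}
Call a family $\{\xi_w\}$ \emph{covariant} if $\xi_{\pi w}=\pi\xi_w\pi^{-1}$ for every permutation $\pi$ of the $\ell$ positions.

\begin{lemma}[A universal measurement]\label{lem:univ}
Let $v=(\ell+1)^{m^2d^2}$. Then $N^{(\ell)}$ is a POVM with the following properties.
\begin{itemize}
\item[(i)] Every covariant sub-measurement $K$ satisfies $K_w\le vN_w^{(\ell)}$. In particular $N_w^{(\ell)}\ge I/(vm^\ell)$.
\item[(ii)] For every letter source and every $s>-1$ with $s\ne0$,
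\begin{align*}
v^{-1}e^{\ell H_{\beta,\beta}}\le\|1/\lambda_{N^{(\ell)}}\|_s\le v^3e^{\ell H_{\beta,\beta}}.
\end{align*}
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The operator $\Omega_w$ commutes with $U_{w_1}\otimes\cdots\otimes U_{w_\ell}$ for all unitaries $U_1,\ldots,U_m$. By Schur--Weyl duality it is a linear combination of permutations that fix $w$. It therefore commutes with the member $\xi_w$ of any covariant family, and with $\Omega$. Similarly the state $\Omega$ is a linear combination of permutations, so it commutes with every $\tau^{\otimes\ell}$.

Applying (F3) to $\sum_w|w\rangle\langle w|\otimes\xi_w$ and taking a diagonal block shows that every covariant family of positive semidefinite operators satisfies
\begin{align}\label{eq:dom}
\xi_w\le v\Big(\sum_u\Tr\xi_u\Big)\Omega_w.
\end{align}
The choice $\xi_w=m^{-\ell}\tau^{\otimes\ell}$ shows that $\Omega_w>0$ and that $\tau^{\otimes\ell}\le v\Omega$. So $N^{(\ell)}$ is a POVM. The choice $\xi_w=\Omega^{1/2}K_w\Omega^{1/2}$ proves (i).

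For (ii), put $\xi_w=\Omega^{s/2}\rho_w\Omega^{s/2}$ and $Q=\sum_w\Tr\xi_w^\beta$. Thus $Q$ is $Q_{\beta,\beta}(\Omega)$ for the source of $\ell$-letter words, and
\begin{align*}
E(\lambda_{N^{(\ell)}}^{-s})=\sum_w\Tr\xi_w\Omega_w^{-s}.
\end{align*}
Here $\xi_w$ and $\Omega_w$ commute, $\sum_w\Tr\Omega_w=1$ and $s\beta=1-\beta$. H\"older's inequality gives the first of the following bounds. Inequality \eqref{eq:dom}, applied to $\{\xi_w^\beta\}$, gives $\Omega_w\ge\xi_w^\beta/(vQ)$ and hence the second:
\begin{align}\label{eq:Q}
Q^{1/(1-\beta)}\le\|1/\lambda_{N^{(\ell)}}\|_s\le vQ^{1/(1-\beta)}.
\end{align}
Both hold for either sign of $s$.

It remains to estimate $Q=\sum_w\Tr(\rho_w^{1/2}\Omega^s\rho_w^{1/2})^\beta$. Since the operators commute, $(\tau^s)^{\otimes\ell}\le v^s\Omega^s$ for $s>0$, with the reverse inequality for $s<0$. Monotonicity of $X\mapsto\Tr X^\beta$ then gives $Q^{1/(1-\beta)}\ge v^{-1}e^{\ell H_{\beta,\beta}}$. If $\beta\ge1/2$, then $Q^{1/(1-\beta)}\le e^{\ell H_{\beta,\beta}}$ by (F2).

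Suppose that $\beta<1/2$, so $s>1$. We have $\Omega=\int\tau^{\otimes\ell}d\mu(\tau)$ for a unitarily invariant probability measure $\mu$. Both $\Omega$ and $\int(\tau^s)^{\otimes\ell}d\mu$ are scalar on each Schur--Weyl block. Jensen's inequality, applied to $\mu$ and the normalized trace of a block, therefore gives $\Omega^s\le\int(\tau^s)^{\otimes\ell}d\mu$.

The permutation-invariant Hermitian operators form a space of dimension less than $v$. By Carath\'eodory's theorem the last integral is a convex combination of at most $v$ operators $(\tau_j^s)^{\otimes\ell}$. Since $\Tr X^\beta$ is subadditive on positive semidefinite operators \cite{Bhatia}, we get $Q\le v\sup_\tau Q_{\beta,\beta}(\tau)^\ell$. So $Q^{1/(1-\beta)}\le v^2e^{\ell H_{\beta,\beta}}$, and (ii) follows from \eqref{eq:Q}.
\end{IEEEproof}

This measurement turns out to be optimal for $\alpha\le2$. Higher moments need a different one, adapted to the source.

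\begin{theorem}[The moments of quantum guesswork]\label{thm:moments}
For every letter source and every $\alpha>-2$ with $\alpha\ne0$,
\begin{align*}
\lim_{k\to\infty}\frac1k\log\inf\|G_k\|_\alpha=\frac12H_{\beta,z},\qquad z=\max(\beta,1-\beta).
\end{align*}
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:arikan} it is enough to show that $k^{-1}\log\Gamma_s\to H_{\beta,z}$.

\emph{Lower bound.} Fix a sub-measurement $N$ and a state $\tau>0$. Let $\{f_{w,i}\}_i$ be an orthonormal eigenbasis of $N_w$, with eigenvalues $\lambda_{w,i}$. Let $p_{w,i}$ and $q_{w,i}$ be the diagonal entries of $\rho_w$ and $\tau^{\otimes k}$ in that basis. Then $\sum q_{w,i}\lambda_{w,i}\le1$. H\"older's inequality and (F1) give
\begin{align*}
\|1/\lambda_N\|_s\ge\Big(\sum_{w,i}p_{w,i}^\beta q_{w,i}^{1-\beta}\Big)^{1/(1-\beta)}\ge Q_{\beta,z}(\tau)^{k/(1-\beta)}.
\end{align*}
Thus $\Gamma_s\ge e^{kH_{\beta,z}}$.

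\emph{Upper bound for $\alpha\le2$.} This is Lemma \ref{lem:univ}(ii) with $\ell=k$.

\emph{Upper bound for $\alpha>2$.} Now $s>1$ and $z=1-\beta$. Put $A_a=\rho_a^{1/(2s)}$ and $X_a=A_a\tau A_a$, so that $Q(\tau):=Q_{\beta,z}(\tau)=\sum_a\Tr X_a^{1-\beta}$. Inverses will be taken on the support of $\rho_a$ or $\rho_w$.

Fix $\epsilon>0$, and let the state $\tau>0$ maximize $Q(\tau)+\epsilon(1-\beta)\log\det\tau$. With $K_a=A_aX_a^{-\beta}A_a$, the Lagrange condition says that $\sum_aK_a+\epsilon\tau^{-1}$ is a multiple of $I$. Multiplying by $\tau$ and taking the trace shows that the multiple is $Q(\tau)+\epsilon d$. Hence
\begin{align*}
\sum_aK_a\le qI,\qquad q:=e^{(1-\beta)H_{\beta,z}}+\epsilon d.
\end{align*}

Define $A_w$, $X_w$ and $K_w$ by tensor products. Let $\mathcal P_w$ be the pinching onto the eigenspaces of $\rho_w$. There are at most $n=(k+1)^{md}$ of these, so $Y\le n\mathcal P_w(Y)$ for all $Y\ge0$. Consequently
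\begin{align*}
N_w:=q^{-k}\big(n\mathcal P_w(K_w^{-1})\big)^{-1}\le q^{-k}K_w
\end{align*}
is a sub-measurement. We have $\mathcal P_w(K_w^{-1})=A_w^{-2}\mathcal P_w(X_w^\beta)$, where the two factors commute. Also $\rho_wA_w^{-2s}$ is the support projection of $\rho_w$, and pinching does not increase $\Tr Y^s$. Therefore
\begin{align*}
\Tr\rho_wN_w^{-s}=(nq^k)^s\Tr\mathcal P_w(X_w^\beta)^s\le(nq^k)^s\Tr X_w^{1-\beta}.
\end{align*}
Summing over $w$ and using $Q(\tau)\le q$ gives $\Gamma_s\le nq^{k/(1-\beta)}$. Let $k\to\infty$ and then $\epsilon\downarrow0$.
\end{IEEEproof}

\section{A Large Deviation Principle}

We now fix one guesser, $\U$. Cut the word into blocks of length $\ell=\lceil\log k\rceil$, with a shorter final block if necessary. Let $N$ be the tensor product of the measurements \eqref{eq:N} of the blocks, and run the schedule of Lemma \ref{lem:restart}.

This guesser depends only on $m$, $d$ and $k$. Each block isometry acts on a space whose dimension is polynomial in $k$. So $V$ and the reflection $2VV^\dagger-I$, and hence each step between calls, need only polynomially many two-qubit gates.

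Define $\Lambda(0)=0$ and otherwise
\begin{align*}
\Lambda(\alpha)=\begin{cases}\frac\alpha2H_{\beta,\beta}&\text{if }\alpha>-2,\\ -H_\infty&\text{if }\alpha\le-2,\end{cases}
\qquad\Lambda^*(x)=\sup_{\alpha\in\mathbb R}\{\alpha x-\Lambda(\alpha)\}.
\end{align*}
We do not know that $\Lambda$ is differentiable everywhere, and the proof does not need it. Independence of the blocks takes its place.

\begin{theorem}[The large deviations of quantum guesswork]\label{thm:ldp}
For every letter source, the sequence $\{k^{-1}\log G_k\}$ produced by $\U$ has sCGF $\Lambda$ and satisfies an LDP with rate function $\Lambda^*$.
\end{theorem}
\begin{IEEEproof}
Write $\lambda=\lambda_N$, $Z_k=-k^{-1}\log\lambda$ and $\psi_k(s)=k^{-1}\log E(\lambda^{-s})$. By Lemma \ref{lem:univ}(i), $kZ_k$ is a sum of independent block terms, each in $[0,C\ell]$, where $C$ depends only on $m$ and $d$. So the $\psi_k$ are convex and uniformly Lipschitz. By Lemma \ref{lem:univ}(ii), $\psi_k(s)\to\Lambda(2s)$ for $s>-1$. With (F2), the convergence is locally uniform on $[-1,\infty)$.

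\emph{The sCGF.} Since $\log(1/\lambda)=O(k)$, Lemma \ref{lem:restart} shows that $E(G_k^\alpha\mid\lambda)$ is within a factor polynomial in $k$ of $\lambda^{-\max(\alpha/2,-1)}$. Indeed, for $\alpha>0$ this follows from \eqref{eq:a} and \eqref{eq:d}. For $\alpha<0$, summation of \eqref{eq:a} by parts gives $E(G_k^{-2}\mid\lambda)=O(k\lambda)$. This yields the upper bound, by Jensen's inequality if $\alpha>-2$ and by monotonicity otherwise. The lower bound comes from \eqref{eq:d} if $\alpha>-2$, and from \eqref{eq:b} with $i=0$ otherwise.

Hence the sCGF of $Y_k=k^{-1}\log G_k$ is $\Lambda$, which is therefore convex. The large deviation upper bound follows \cite[Theorem 2.3.6(a)]{DZ}.

By (F2), $\Lambda'(0)=h:=H/2$. So $\Lambda^*$ vanishes only at $h$ and, where finite, is strictly monotone on each side of $h$. Its effective domain is an interval with endpoints $0$ and $\bar x=\lim_{\alpha\to\infty}\Lambda(\alpha)/\alpha$. We will show that
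\begin{align}
\liminf_{k\to\infty}\frac1k\log P(Y_k\le x)&\ge-\Lambda^*(x)\quad\text{for }0<x<h,\label{eq:L}\\
\liminf_{k\to\infty}\frac1k\log P(Y_k>x)&\ge-\Lambda^*(x)\quad\text{for }h<x<\bar x.\label{eq:U}
\end{align}
These suffice. By the upper bound and strict monotonicity, the part of either tail that lies further than $\delta$ from $x$ is exponentially negligible. This gives the lower bound for neighbourhoods of every such $x$. It holds at $h$ because $Y_k\to h$ in probability, and at the endpoints by continuity of $\Lambda^*$ on its domain.

Let $P_s$ be the law of the blocks tilted by $\lambda^{-s}$. Under $P_s$ they remain independent. Thus $Z_k$ has mean $\psi_k'(s)$ and variance $O(\ell/k)$, uniformly in $s$.

\emph{The lower tail.} Apply \eqref{eq:b} with the largest $i$ for which $t_i\le e^{kx}$. This gives, for any $s\in[-1,0]$,
\begin{align*}
P(Y_k\le x)\ge e^{-o(k)}E\big(e^{-k(Z_k-2x)_+}\big)
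=e^{-o(k)}e^{-k(2xs-\psi_k(s))}E_s\big(e^{-k\Delta}\big),
\end{align*}
where
\begin{align*}
\Delta=(1+s)(Z_k-2x)_+-s(2x-Z_k)_+.
\end{align*}
Choose $s=s_k$ to maximize $2xs-\psi_k(s)$ on $[-1,0]$. The maximum converges to $\Lambda^*(x)$. The mean $\psi_k'(s_k)$ equals $2x$ if $s_k$ is interior, is at least $2x$ if $s_k=-1$, and is at most $2x$ if $s_k=0$. In each case the variance bound makes $\Delta\to0$ in $P_{s_k}$-probability. This proves \eqref{eq:L}.

\emph{The upper tail.} By \eqref{eq:a},
\begin{align*}
P(Y_k>x)\ge\tfrac12P(\lambda\le e^{-2kx}/8).
\end{align*}
Fix $y\in(x,\bar x)$ and $s_0>0$ with $\Lambda(2s_0)>2ys_0$. Since $y>h$, for large $k$ the function $2ys-\psi_k(s)$ attains its maximum over $[0,s_0]$ at an interior point $s_k$, and $\psi_k'(s_k)=2y$. The maximum is at most $\Lambda^*(y)+o(1)$. Changing measure to $P_{s_k}$ gives
\begin{align*}
\liminf_{k\to\infty}\frac1k\log P(|Z_k-2y|<\delta)\ge-\Lambda^*(y)-s_0\delta.
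\end{align*}
Letting $\delta\downarrow0$ and then $y\downarrow x$ proves \eqref{eq:U}.
\end{IEEEproof}

The linear segment discovered in \cite{CD} persists. If $\gamma$ is the right derivative of $\Lambda$ at $-2$, then $\Lambda^*(x)=H_\infty-2x$ on $[0,\gamma]$. Without side information, $\Lambda^*(x)$ is the rate function of \cite{CD} evaluated at $2x$.

The next result says in which senses $\U$ cannot be improved. Write $E_U$ for expectation under the rotated letter source $\{U\rho_aU^\dagger\}$, which has the same entropies.

\begin{corollary}[Optimality of the universal guesser]\label{cor:opt}
Every sequence of guessers satisfies the following bounds, and $\U$ attains each of them.
\begin{itemize}
\item[(i)] For $0<\alpha\le2$, $\liminf k^{-1}\log E(G_k^\alpha)\ge\Lambda(\alpha)$. For $\alpha<0$, $\limsup k^{-1}\log E(G_k^\alpha)\le\Lambda(\alpha)$.
\item[(ii)] For $0<x<H/2$, $\limsup k^{-1}\log P(G_k\le e^{kx})\le-\Lambda^*(x)$.
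\item[(iii)] For every $\alpha>0$, $\liminf k^{-1}\log\sup_UE_U(G_k^\alpha)\ge\Lambda(\alpha)$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Attainment is Theorem \ref{thm:ldp}, whose moment estimates are uniform in $U$. Part (i) follows from Theorem \ref{thm:moments}, together with monotonicity in $\alpha$ when $\alpha\le-2$. Part (ii) follows from (i) and Markov's inequality.

For (iii), take the POVMs $\{E_{w,t}\}$ of $\min(G_k,m^k)$. Average them over simultaneous permutations of $w$ and the tensor factors, and over conjugation by $U^{\otimes k}$ with $U$ Haar distributed. The resulting operators $\bar E_{w,t}$ are covariant, commute with every $U^{\otimes k}$, and satisfy
\begin{align*}
\sum_{w,t}t^\alpha\Tr\rho_w\bar E_{w,t}\le\sup_UE_U(G_k^\alpha).
\end{align*}
Covariance makes $\bar E_{w,t}$ commute with $\Omega_w$, defined with $\ell=k$. Unitary invariance makes it a linear combination of permutations, so it also commutes with $\Omega$, and hence with $N_w^{(k)}$.

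Averaging preserves \eqref{eq:K}, so Lemma \ref{lem:univ}(i) gives $\sum_tt^{-2}\bar E_{w,t}\le\kappa vN_w^{(k)}$. The scalar Jensen inequality on each eigenspace of $N_w^{(k)}$ now gives
\begin{align*}
\sum_tt^\alpha\bar E_{w,t}\ge(\kappa vN_w^{(k)})^{-\alpha/2}.
\end{align*}
The lower bound in Lemma \ref{lem:univ}(ii) completes the proof.
\end{IEEEproof}

A guesser that is told its deadline in advance can have a smaller upper tail than $\U$. Let $H_0=\lim_{\beta\downarrow0}H_{\beta,1}$. This is the logarithm of the operator norm of the sum of the support projections of the $\rho_a$.

\begin{theorem}[The optimal upper tail]\label{thm:tail}
For $H/2<x<H_0/2$,
\begin{align*}
\lim_{k\to\infty}-\frac1k\log\inf P(G_k>e^{kx})=\sup_{\alpha>0}\Big\{\alpha x-\frac\alpha2H_{\beta,1}\Big\}.
\end{align*}
For $x>H_0/2$ the infimum is zero for all large $k$.
\end{theorem}
\begin{IEEEproof}
Consider testing $(\sum_a|a\rangle\langle a|\otimes\rho_a)^{\otimes k}$ against all states $(I/m)^{\otimes k}\otimes\sigma$, with $\sigma$ arbitrary on $(\mathbb C^d)^{\otimes k}$. Hayashi and Tomamichel \cite[Section V]{HT} proved that if the error of the second kind is at most $e^{-kR}$ for all $\sigma$, with $R>0$, then the least error of the first kind has exponent
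\begin{align*}
\sup_{0<\beta<1}\frac{1-\beta}\beta\,(\log m-H_{\beta,1}-R).
\end{align*}
Tests may be taken of the form $\sum_w|w\rangle\langle w|\otimes T_w$. The constraint then reads $\sum_wT_w\le m^ke^{-kR}I$. So with $R=\log m-2x>0$, the least error is $1-S(e^{2kx})$, and its exponent is the one claimed.

That exponent is finite and convex in $x<H_0/2$, hence continuous. The constant factors in Theorem \ref{thm:oneshot} therefore do not affect it. For the last assertion, taking $T_w$ to be the support projection of $\rho_w$ shows that $S(e^{kH_0})=1$.
\end{IEEEproof}

The role that Shannon entropy has in \cite{CD} passes to the von Neumann entropy, and not to the entropy that remains after a measurement.

\begin{corollary}[Von Neumann entropy and guesswork]\label{cor:vn}
Every sequence of guessers has $\liminf k^{-1}E(\log G_k)\ge H/2$, and $\U$ has
\begin{align*}
\lim_{k\to\infty}\frac1kE(\log G_k)=\frac H2.
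\end{align*}
\end{corollary}
\begin{IEEEproof}
For $\alpha>0$, Jensen's inequality gives $\log\|G_k\|_{-\alpha}\le E(\log G_k)\le\log\|G_k\|_\alpha$. Apply Theorem \ref{thm:moments} on the left and, for $\U$, Theorem \ref{thm:ldp} on the right. Then let $\alpha\downarrow0$ and use (F2).
\end{IEEEproof}

\section{Examples}\label{sec:ex}

\emph{A locked word}.

Consider the locking ensemble of \cite{Lock}. The word $W=(b,y)$ is uniform on $\{0,1\}\times\{0,1\}^n$. The system $B$ holds $y$ in the computational basis if $b=0$ and in the Hadamard basis if $b=1$. The projections onto these $2^{n+1}$ states sum to $2I$. So $S(4)=1$, and Theorem \ref{thm:oneshot} with $t=2$ gives $G\le2$ with certainty.

Suppose instead that $B$ is first measured and a list of $L$ words is formed from the outcome. Let $F_0$ and $F_1$ project onto the listed states of the two bases. Then
\begin{align*}
\|F_0+F_1\|\le1+\|F_0F_1\|\le1+L2^{-n/2-1},
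\end{align*}
as all overlaps between the bases have modulus $2^{-n/2}$. The list thus contains $W$ with probability at most $\frac12+L2^{-n/2-2}$, which is at most $3/4$ when $L\le2^{n/2}$.

A guesser restricted to plain guesses therefore has $E(G)\ge2^{n/2}/4$. A guesser who measures $B$ and only then queries in superposition still has $E(G)$ of order at least $2^{n/4}$, by Theorem \ref{thm:oneshot} applied to the outcome.

\emph{Two pure states}.

Let the letters be equiprobable bits, and let each leak one of the states $\sqrt{p}\,|0\rangle\pm\sqrt{1-p}\,|1\rangle$. Here $p=(1+c)/2$, and $c\in(0,1)$ is their overlap. For $\beta<1$ and $z\le1$, put $r=(1-\beta)/z$. Concavity of $x^z$ gives
\begin{align*}
Q_{\beta,z}(\tau)\le2^{1-\beta}(\Tr\bar\rho\,\tau^r)^z,
\end{align*}
with equality for diagonal $\tau$. Maximizing over $\tau$ gives
\begin{align*}
H_{\beta,z}=\log2+\begin{cases}
\dfrac{1-r}r\log\big(p^{\frac1{1-r}}+(1-p)^{\frac1{1-r}}\big)&\text{if }r<1,\\[2mm]
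\dfrac1r\log p&\text{if }r\ge1.
\end{cases}
\end{align*}

First, $H_{2/3,2/3}=\log(1+c^2)$, so the optimal mean guesswork is $(1+c^2)^{k/2+o(k)}$. With plain guesses alone, Arikan's inequality and (F1) bound the exponent of the mean below by $H_{1/2,1/2}=\log(1+c)$, as in \cite{Hanson}. The ratio of the two exponents is unbounded as $c\downarrow0$.

Second, for $\alpha>2$,
\begin{align*}
H_{\beta,1-\beta}=\log(1+c)<\log2+\frac2\alpha\log p=H_{\beta,\beta}.
\end{align*}
By Theorem \ref{thm:moments} and Corollary \ref{cor:opt}(iii), ignorance of the basis of $B$ then costs an exponential factor in the worst case. For $\alpha\le2$ it costs nothing in the exponent, so the threshold two is sharp.

Finally, no sequence of guessers attains the exponent of Theorem \ref{thm:tail} at every $x$. Suppose that one did. Switching to exhaustive search after $2^k$ calls ensures that $G_k\le2^{k+1}$, and does not change the tails below $2^k$. Taking $\alpha=2$ in Theorem \ref{thm:tail} gives
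\begin{align*}
P(G_k>e^{kx})\le\exp\big(-k(2x-H_{1/2,1})+o(k)\big)
\end{align*}
for every $x\ne H_0/2$; for $x\le H/2$ this is trivial, as $H\le H_{1/2,1}$. Since $H_{1/2,1}=\log(1+c^2)$, summing over a fine grid of values of $x$ gives $E(G_k^2)\le(1+c^2)^{k+o(k)}$. But Theorem \ref{thm:moments} forces $E(G_k^2)\ge(1+c)^{k-o(k)}$. The optimal strategy for this source must therefore depend on how long the attacker is prepared to wait.

\end{document}
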